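# Approximating the reset threshold within O(n/log n) is hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assuming the Exponential Time Hypothesis, we prove that no polynomial-time algorithm approximates the length of a shortest reset word of an $n$-state binary automaton within the factor $(n/\log n)\cdot 2^{(\log\log n)^{1/10}}$. The best previous inapproximability factor was $n^{1-\varepsilon}$, under $\mathrm P\ne\mathrm{NP}$, and the existence of an $O(n/\log n)$-approximation was open. The proof does not use the PCP theorem.

## 1. Introduction

A *reset word* of a complete deterministic automaton $\mathcal A$ sends all states to one state. The automaton is *synchronizing* if it has such a word. The *reset threshold* $\mathrm{rt}(\mathcal A)$ is the least length of a reset word, or $\infty$ if there is none. An algorithm *approximates within* $\rho(n)$ if, for every synchronizing $n$-state input, it outputs a number between $\mathrm{rt}(\mathcal A)$ and $\rho(n)\,\mathrm{rt}(\mathcal A)$. Logarithms are binary.

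### Previous results

Berlinkov [2] proved that no constant factor is achievable in polynomial time unless $\mathrm P=\mathrm{NP}$. Gerbush and Heeringa [7] raised the bound to $\Omega(\log n)$, and Berlinkov [3] extended this to binary alphabets. The strongest known bound is due to Gawrychowski and Straszak [6]. Using PCPs of small free-bit complexity, they proved that the factor $n^{1-\varepsilon}$ is NP-hard for every fixed $\varepsilon>0$, already for binary automata.

On the algorithmic side, the factor $\lceil (n-1)/(k-1)\rceil$ is achievable in time $n^{O(k)}$ for binary automata [7]. Szykuła and Zyzik [11, §1.3] state as open whether a polynomial algorithm achieves "some sublinear factor, e.g., in $O(n/\log n)$".

### New results

The Exponential Time Hypothesis (ETH) says that, for some $\delta>0$, 3-SAT on $v$ variables cannot be decided in time $O(2^{\delta v})$.

**Theorem 1.** *Under ETH, no polynomial-time algorithm approximates the reset threshold of binary automata within*
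$$\rho(n)=\frac{n}{\log n}\cdot 2^{(\log\log n)^{1/10}}.$$
*In particular, the factor $O\big(n(\log\log n)^C/\log n\big)$ is impossible for every constant $C$.*

This reduces the ratio between the achievable and the excluded factors from $n^{\varepsilon}$ to $o(\log n)$. NP-hardness cannot be expected in this range: by [7], every factor $n/(\log n)^{C}$ is achievable in quasi-polynomial time. Whether some factor $o(n)$ is achievable in polynomial time remains open.

The first step of our proof already gives a result under a weaker hypothesis. Throughout, $M$ denotes the number of literal occurrences in a 3-CNF formula.

**Theorem 2.** *Let $0<\delta\le1$. Unless 3-SAT is decidable in time $2^{O(M^\delta)}$, no polynomial-time algorithm approximates the reset threshold of binary automata within $n/(\log n)^{11/\delta}$.*

The same short argument also recovers the theorem of [6] without PCPs.

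### Sources of the techniques

We use standard polynomial fingerprints and the low-degree representation of OR modulo composites due to Barrington, Beigel and Rudich [1]. Our use of the latter is inspired by matching vector codes [5, 8]. Computing in registers with arbitrary initial contents is the idea of catalytic computation [4]. Henzinger, Pyne and Ragavan [9] combined that idea with matching vectors for a different problem.

## 2. Preliminaries

By the sparsification lemma [10], ETH implies that 3-SAT has no $2^{o(M)}$-time algorithm. Whether an automaton is synchronizing can be decided in polynomial time by Černý's pair criterion (see [2]). Our reductions may therefore output non-synchronizing automata on unsatisfiable formulas, since these are recognized before the approximation algorithm is called.

The following construction is from [2].

**Lemma 1.** *From an automaton $\mathcal A$ with $n_0$ states and $\sigma$ letters one can construct in polynomial time a binary automaton $\mathcal B$ with $\sigma n_0$ states such that $\mathrm{rt}(\mathcal A)\le \mathrm{rt}(\mathcal B)\le \sigma\,\mathrm{rt}(\mathcal A)+1$.*

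*Proof.* Let the letters be $a_1,\dots,a_\sigma$. On pairs $(q,i)$ define $(q,i)\cdot0=(q,\min(i+1,\sigma))$ and $(q,i)\cdot 1=(q\cdot a_i,1)$. Replacing each $a_i$ by $0^{i-1}1$ in a reset word of $\mathcal A$, and prefixing $1$, gives a reset word of $\mathcal B$. Conversely, a binary word acts on the first components of the states $(q,1)$ as a word of $\mathcal A$ that is no longer. ∎

The *standard generators* on a linearly ordered $h$-element set are the cyclic shift and the transposition of the first two elements. Each adjacent transposition is a word of length at most $h+1$ in them. Hence every permutation is an efficiently computable word of length at most $h^3$.

**Witnesses.** Fix a formula $\varphi$ with exactly three literal occurrences per clause, repetitions allowed. List its $M$ occurrences clause by clause. A word $a\in\{0,1\}^M$ gives each occurrence a truth value. Call a binary word *legal* if it is a concatenation of triples other than $000$.

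Define an affine map $\Delta:\mathbb F_2^M\to\mathbb F_2^M$ by $\Delta(a)_i=a_i+a_{i'}+\epsilon_i$. Here $i'$ is the first occurrence of the variable at position $i$, and $\epsilon_i$ is $0$ if these two occurrences have the same sign and $1$ otherwise. Then $\varphi$ is satisfiable if and only if it has a *witness*: a legal $a\in\{0,1\}^M$ with $\Delta(a)=0$.

**Fingerprints.** Identify $\mathbb F_{2^h}$ linearly with $\mathbb F_2^h$. Cut $u\in\mathbb F_2^M$ into $\lceil M/h\rceil$ pieces of $h$ bits, padding with zeros, and regard them as the coefficients of a polynomial. Write $u[\theta]$ for its value at $\theta\in\mathbb F_{2^h}$. The map $u\mapsto u[\theta]$ is $\mathbb F_2$-linear, and
$$u\ne0\quad\Longrightarrow\quad u[\theta]=0\text{ for fewer than }M/h\text{ values of }\theta. \tag{1}$$

We assume throughout that $M$ is sufficiently large.

## 3. Filters

**Lemma 2.** *Let $3\log M\le h\le M$. For each name $u\in\{0,1\}^M$ one can construct, in time $2^{O(h)}$, a deterministic acceptor $F^h_u$ over $\{0,1\}$ with at most $2^{3h}$ states. It accepts only words of length $M2^h$, and the following hold.*

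1. *If $\varphi$ is satisfiable, some word is accepted by all $F^h_u$.*
2. *If $\varphi$ is unsatisfiable, every word is accepted by $F_u^h$ for fewer than $M/h$ names $u$.*

We call these acceptors *filters*.

*Proof.* The filter reads its input as a sequence of words $a_\theta\in\{0,1\}^M$, one for each $\theta\in\mathbb F_{2^h}$ in a fixed order. It accepts if every $a_\theta$ is legal and satisfies
$$\Delta(a_\theta)\big[\,u[\theta]\,\big]=0.$$
For fixed $u$ and $\theta$, the left side is affine in $a_\theta$. So it suffices to store the input position, one partial sum in the field, and one bit for legality. Including an accepting and a dead state, this takes at most $2M2^{2h}+2\le2^{3h}$ states.

A witness repeated $2^h$ times proves the first claim.

For the second, suppose that $g=\lceil M/h\rceil$ distinct names accept one word. By (1), any two of them have equal fingerprints at fewer than $M$ points. Since $g^2M\le M^3\le 2^h$, there is a $\theta$ at which all $g$ fingerprints are distinct. The polynomial of $\Delta(a_\theta)$ then has at least $g\ge M/h$ roots. By (1), $a_\theta$ is a witness. ∎

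**Proof of Theorem 2.** Let $h=\lceil3\log M\rceil$ and $L=M2^h$, and let $b\le M$ be a positive integer. Take the disjoint union of $2^b$ filters $F_u^h$ with distinct names, together with a sink. Add a third letter, "!", which sends accepting states to the sink and every other state of a filter to that filter's initial state.

If $\varphi$ is satisfiable and all filters accept $f$, then $!f!$ is a reset word of length $L+2$.

Suppose $\varphi$ is unsatisfiable. Put a token on each initial state. A reset word must bring all tokens to the sink. Each "!" brings fewer than $M$ of them there, and it brings none unless the preceding $L$ letters are bits. Thus the reset threshold is at least $2^bL/M$.

After applying Lemma 1, we have a binary automaton with $2^b\le n=O(2^bM^9)$ states. The ratio between the bounds in the two cases is $\Omega(n/M^{10})$. For $b=\lceil M^\delta\rceil$, the construction takes time $2^{O(M^\delta)}$, and $n/(\log n)^{11/\delta}\le n/M^{11}$. An approximation within this factor therefore decides $\varphi$. ∎

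Taking $b=\lceil(11/\varepsilon)\log M\rceil$ instead gives a polynomial-time reduction with $n^{1-\varepsilon}\le n/M^{11}$, which is the result of [6].

### Plan for Theorem 1

The construction above is wasteful because every token has its own filter. We will use a set $\Omega$ of *points*, initially carrying one token each, and attach filters only to small fractions of $\Omega$. There are three mechanisms.

- **Drain.** Tokens can enter the sink only through filters, and only from a small region of $\Omega$. A short reset word must first merge tokens so that they all fit in this region.
- **Test.** Merging is possible only if a fingerprint $\Delta(a)[x]$ vanishes, where $x$ is a coordinate of the point. Section 4 enforces this with very little memory.
- **Audit.** If $\varphi$ is unsatisfiable, few values of $x$ pass the test, but each is shared by many tokens. The word is forced to move these values through a second small region, where filters reject almost all such tokens.

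## 4. A zero test by collisions

Let $r,D\ge2$ and $1\le d<D^r$. Let $p_1,\dots,p_r$ be the first $r$ primes, and let $q_i$ be the least power of $p_i$ with $q_i\ge D$.

Let $V_i$ be the space of functions $\{0,1\}^d\to\mathbb F_{p_i}$ given by polynomials of degree less than $q_i$. Its dimension is at most $(d+1)^{q_i}$. Identify $\{0,1\}^d$ with $\mathbb F_2^d$. The space $V_i$ is invariant under the *translations* $f\mapsto f(\,\cdot+z)$, because a translation replaces some variables $Z$ by $1-Z$.

Following [1], let $P_i(z)$ be $1$ if $q_i$ divides the Hamming weight $|z|$, and $0$ otherwise. If $q_i=p_i^k$, Lucas' theorem gives
$$P_i(z)=\prod_{h=0}^{k-1}\left(1-\binom{|z|}{p_i^h}^{p_i-1}\right)\quad\text{in }\mathbb F_{p_i}.$$
Since $\binom{|z|}{m}$ is the elementary symmetric polynomial of degree $m$, the right side has degree at most $q_i-1$. Hence $P_i\in V_i$. We have $P_i(0)=1$ for all $i$. If $z\ne0$, then $0<|z|<q_1\cdots q_r$, so $P_i(z)=0$ for some $i$.

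Put
$$V=\prod_i V_i,\qquad S=\prod_i\mathbb F_{p_i},\qquad J=|S|.$$
For $y\in V$ write $y(z)=(y_i(z))_i\in S$. For $s\in S$ write $sP=(s_iP_i)_i\in V$. Every $y\in V$ has a unique decomposition
$$y=y^\circ+sP\quad\text{with}\quad y^\circ(0)=\mathbf 0, \tag{2}$$
in which $s=y(0)$. The subgroup $SP=\{sP:s\in S\}$ has $J$ elements.

Define $\eta:S\to S$ by setting $\eta(v)_i=1$ if $v_{i+1}=1$, and $\eta(v)_i=0$ otherwise. Indices are taken modulo $r$. Finally, for $z\in\mathbb F_2^d$ define
$$G_z(y)=y-\eta(y(z))P.$$

**Lemma 3.** *The map $G_z$ sends each coset of $SP$ into itself.*

1. *If $z\ne0$, it permutes each coset.*
2. *In the coordinates (2), $G_0$ fixes $y^\circ$ and replaces $s$ by $\psi(s)=s-\eta(s)$. Moreover, $\psi(\mathbf 0)=\psi(\mathbf 1)$, where $\mathbf 1=(1,\dots,1)$.*

*Proof.* Only part 1 is not immediate from the definitions. Suppose that $G_z(y)=G_z(y')$. Then for every $k$,
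$$y_k-y'_k=\big(\eta(y(z))_k-\eta(y'(z))_k\big)P_k. \tag{3}$$
Choose $i$ with $P_i(z)=0$. Evaluating (3) at $z$ gives $y_i(z)=y_i'(z)$.

Whenever $y_k(z)=y_k'(z)$, the coefficient in equation (3) for index $k-1$ vanishes. Hence $y_{k-1}=y'_{k-1}$, and in particular $y_{k-1}(z)=y'_{k-1}(z)$. Starting at $i$ and going once around the cycle gives $y=y'$. ∎

## 5. The automaton

### 5.1 Parameters

Let $M_0$ be the original number of literal occurrences, and put $r=\lfloor(\log M_0)^{1/10}\rfloor$. Repeat fewer than $r$ clauses so that the new number $M$ is divisible by $3r$. Set
$$B=M/r,\qquad \lambda=r^{2r},\qquad \mu=r^{7r},\qquad \ell=4\mu,\qquad j=\lfloor B/\ell\rfloor.$$
Apply Section 4 with $d=2\ell$ and $D=2r^7$. The requirement $d<D^r$ holds for $r\ge4$. Then set
$$R=2^{2B},\qquad \Lambda=R^2,\qquad T=3\lambda J\Lambda.$$

We have $\log M=\Theta(r^{10})$ and, by Chebyshev's bound, $p_r=O(r\log r)$. Since $q_i<Dp_i$,
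$$\log\dim V_i\le q_i\log(d+1)=O(r^9\log^2r)=o(\log M).$$
Consequently,
$$J\le r^{r+o(r)},\qquad \ell=M^{o(1)},\qquad \log|V|=M^{o(1)}. \tag{4}$$
For large $M$ we also have
$$3\log M\le\lambda\le\mu\le M,\qquad r\lceil\log B\rceil\le\ell,\qquad \frac{B}{2\ell}\le j\le2^\mu,\qquad 6rJ^2\lambda^2\le\mu. \tag{5}$$

### 5.2 Points, test letters and audit letters

Let $X=\mathbb F_{2^\ell}$, and fix a subset $X_0\subset X$ of size $j$. A *point* is a tuple
$$\omega=(x,\tau,\kappa,c,\pi,y)\in\Omega:=X\times\mathbb Z_T\times\mathbb Z_B\times\mathbb F_2^B\times\{0,1\}^{3\lambda}\times V.$$
Write $N=|\Omega|$. By (4), $2^B\le N\le2^{6B}\le2^M$.

A *cell* is a set of $J$ points obtained by fixing the first five coordinates and letting $y$ range over a coset of $SP$. Give the points distinct $M$-bit names, and do the same for the cells. Lemma 2 then supplies a filter $F^\lambda_\omega$ for every point $\omega$ and a filter $F^\mu_C$ for every cell $C$.

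For $x\in X$, the map $a\mapsto\Delta(a)[x]$ is affine. So there are linear maps $L_{i,x}:\mathbb F_2^B\to\mathbb F_2^\ell$ such that
$$\Delta(a^1\cdots a^r)[x]=\Delta(0)[x]+\sum_{i=1}^rL_{i,x}(a^i)\qquad(a^i\in\mathbb F_2^B). \tag{6}$$
Reserve $r$ disjoint slots of $\lceil\log B\rceil$ bits in $\mathbb F_2^\ell$. Let $\mathrm{code}_i(\kappa)$ contain the binary expansion of $\kappa\in\{0,\dots,B-1\}$ in slot $i$, and zeros elsewhere.

The following letters act on points, with $1\le i\le r$. Coordinates that are not mentioned stay unchanged.

| Type | Letter | Action |
|---|---|---|
| test | $*$ | translate $y$ by $(\Delta(0)[x],0)$ |
| test | $m_i$ | translate $y$ by $(L_{i,x}(c),\mathrm{code}_i(\kappa))$ |
| test | $b_i$, for $b\in\{0,1\}$ | $c\leftarrow(c_2,\dots,c_B,c_1+b)$ and $\kappa\leftarrow\kappa+1$ |
| audit | $\alpha,\beta$ | apply the respective standard generator on $X$ to $x$ |
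| audit | $t$ | $\tau\leftarrow\tau+1$ |
| audit | $0,1,\#$ | none |

We record three properties that can be read off the table.

- Each letter permutes $\Omega$, and acts on the first five coordinates by a permutation independent of $y$.
- Each letter acts on $x$ by a permutation independent of all other coordinates.
- Audit letters fix $y$, and therefore permute the set of cells.

A *test word* has the form
$$*\;m_1a^1m_1\;m_2a^2m_2\cdots m_ra^rm_r,$$
where the *block* $a^i$ is a legal word of any length, written with the letters $0_i,1_i$.

List all $j$-element subsets of $X$ as $Y_1,\dots,Y_K$. Then $K\le2^{\ell j}\le2^B$. Fix words $w_i\in\{\alpha,\beta\}^*$ of length at most $2^{3\ell}$ such that $w_1\cdots w_i$ maps $Y_i$ onto $X_0$. A *schedule* is any word
$$w_1f_1\#\;w_2f_2\#\cdots w_Kf_K\#\qquad(f_i\in\{0,1\}^*).$$
Schedules are recognized by a deterministic acceptor with at most $K(2^{3\ell}+1)+2\le R$ states. It follows the word $w_1\#\cdots w_K\#$, with loops on $0$ and $1$ before each $\#$.

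### 5.3 Epochs and closing letters

There are five more letters, called *closing letters*: $\gamma_1,\gamma_2,\gamma_3,\mathsf{merge},\mathsf{drain}$. An *epoch* is a word of test and audit letters, called its *body*, followed by one closing letter.

A token starts an epoch at a point and moves according to the table while the body is read. We call this trajectory a *run*. The token remembers the value $v=y(0)\in S$ of its starting point.

A run is *approved* if it satisfies the following four conditions.

- **(A1)** The body is a test word followed by audit letters only. In each block, exactly one letter is read at a point with $\kappa=0$.
- **(A2)** Some letter $t$ is read at a point with $R\mid\tau$, and the maximal factor over $\{\alpha,\beta,0,1,\#\}$ immediately before that letter is a schedule.
- **(A3)** Whenever $\#$ is read at a point with $x\in X_0$, the maximal factor over $\{0,1\}$ immediately before it is accepted by $F_C^\mu$, where $C$ is the current cell.
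- **(A4)** At least two letters $t$ are read at points with $\Lambda\mid\tau$.

The divisibility conditions make sense because $R$ and $\Lambda$ divide $T$.

A run ending at $\omega$ is *drainable* if it satisfies the following two conditions.

- **(D1)** The point $\omega$ has $\pi=0^{3\lambda}$, and $F_\omega^\lambda$ accepts the maximal suffix of the body over $\{0,1\}$.
- **(D2)** At least two letters $t$ are read at points with $\tau=0$.

The closing letters act as follows.

- $\mathsf{merge}$ replaces $y$ by $y-\eta(v)P$ if the run is approved. Otherwise it fixes the point.
- $\mathsf{drain}$ sends the token to a sink if the run is drainable. Otherwise it fixes the point.
- $\gamma_1,\gamma_2$ act as the standard generators on the pair $(s,\pi_1)\in S\times\{0,1\}$, with $s$ as in (2). They fix $y^\circ$ and all other data.
- $\gamma_3$ rotates the bits of $\pi$ by one position.

After a closing letter, every token outside the sink starts a new epoch. All letters fix the sink.

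**Lemma 4.** *These rules are realized by an automaton $\mathcal A$ with $O(r)$ letters and between $N$ and $O(rJN)$ states. It can be constructed in time $2^{O(B)}$.*

*Proof.* A state other than the sink consists of a point and some memory. At every point the memory holds $v$, the state of an $O(r)$-state monitor for (A1), and a constant number of bits for the flags and counters of (A2)–(A4) and (D2). This gives $O(rJ)$ possibilities.

At certain points the memory holds more:

- if $R\mid\tau$, a state of the schedule acceptor;
- if $x\in X_0$, a state of $F_C^\mu$ for the current cell $C$;
- if $\pi=0^{3\lambda}$, a state of $F_\omega^\lambda$ for the current point $\omega$.

The schedule acceptor advances on $\alpha,\beta,0,1,\#$, none of which changes $\tau$. The filters advance on $0,1$, which do not change the point. On any letter on which it does not advance, an acceptor's state is discarded, after being used to update a flag or perform a closing action if required. The appropriate acceptor is then restarted if the new point calls for one. Thus all the required information is available when it is needed.

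A closing letter performs its action according to the stored information and then initializes the memory for the new point. The same update rules define the transitions for all memory contents, whether or not they arise from a run.

With brackets denoting indicators, the number of states other than the sink is at most
$$O(rJ)\sum_{\omega\in\Omega}\big(1+R\,[R\mid\tau]\big)\big(1+2^{3\mu}[x\in X_0]\big)\big(1+2^{3\lambda}[\pi=0^{3\lambda}]\big).$$
The three factors depend on different coordinates. Each has average at most $2$; for the second factor, use $j/|X|\le2^{-3\mu}$ from (5). So the sum is at most $8N$.

The fields, the spaces $V_i$, the words $w_i$ and all transitions can be computed in time $2^{O(B)}$ by (4) and Lemma 2. ∎

We identify each point with the state at that point whose memory has just been initialized. Every closing letter then maps all states into $\Omega\cup\{\text{sink}\}$, and every epoch induces a map $\Omega\to\Omega\cup\{\text{sink}\}$.

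The *shift* of a run is the sum $z\in\mathbb F_2^{2\ell}$ of all translations applied to $y$ during the body.

**Lemma 5.** *Consider a run satisfying (A1), with blocks $a^1,\dots,a^r$ and initial first coordinate $x$. Its shift is zero if and only if all blocks have length $B$ and $\Delta(a^1\cdots a^r)[x]=0$.*

*Proof.* Slot $i$ in the second half of the shift is the bitwise sum of the expansions of $\kappa$ before and after $a^i$. It vanishes exactly when $B$ divides $|a^i|$. A block of length $kB$ has exactly $k$ letters read at $\kappa=0$. So, by (A1), the second half vanishes exactly when all blocks have length $B$.

In that case, block $a^i$ changes $c$ to $c+a^i$. The two letters $m_i$ therefore contribute
$$L_{i,x}(c)+L_{i,x}(c+a^i)=L_{i,x}(a^i)$$
to the first half of the shift. By (6), the first half equals $\Delta(a^1\cdots a^r)[x]$. ∎

## 6. Satisfiable formulas

**Lemma 6.** *If $\varphi$ is satisfiable, then $\mathrm{rt}(\mathcal A)=O(T)$.*

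*Proof.* Cut a witness into $r$ blocks of length $B$. These blocks are legal because $3\mid B$. Let $u$ be the resulting test word. Let $w$ be a schedule in which every $f_i$ is accepted by all filters $F_C^\mu$. Then
$$|w|\le 2^B(2^{3\ell}+M2^\mu+1)\le R.$$
Consider the epoch
$$W=u\,(wt)^R\,t^{2\Lambda}\,\mathsf{merge},$$
which has length $O(\Lambda)$.

Every run of $W$ is approved. Conditions (A1) and (A3) hold by the choice of $u$ and $w$. One of the first $R$ letters $t$ is read with $R\mid\tau$, which gives (A2). The factor $t^{2\Lambda}$ gives (A4).

By Lemma 5, every run has shift zero. So $y$ has its initial value when $\mathsf{merge}$ is read, and $W$ acts on $y$ as $G_0$. In particular, $W$ fixes $\pi$ and replaces $s$ by $\psi(s)$.

We now build a reset word. First apply $\gamma_3$, which brings all states into $\Omega\cup\{\text{sink}\}$. Let $U\subseteq S\times\{0,1\}$ be the set of pairs $(s,\pi_1)$ of the currently occupied points.

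While $|U|>J$, apply a word in $\gamma_1,\gamma_2$ that takes two elements of $U$ to $(\mathbf 0,0)$ and $(\mathbf 1,0)$, and then apply $W$. By Lemma 3, this decreases $|U|$. After at most $J$ repetitions, $|U|\le J$, and one more word in $\gamma_1,\gamma_2$ takes $U$ into $S\times\{0\}$.

All tokens outside the sink now have $\pi_1=0$, and their other bits of $\pi$ are unchanged. This took at most
$$(J+1)(2J)^3+J|W|=O(J\Lambda)$$
letters. Perform this procedure $3\lambda$ times, applying $\gamma_3$ in between. After $O(\lambda J\Lambda)=O(T)$ letters, all tokens outside the sink have $\pi=0^{3\lambda}$.

Finally apply $t^{2T}f\,\mathsf{drain}$, where $f$ is accepted by all filters $F^\lambda_\omega$. Every remaining token has a drainable run and enters the sink. Since $|f|=M2^\lambda\le T$, the total length is $O(T)$. ∎

## 7. Unsatisfiable formulas

Assume in this section that $\varphi$ is unsatisfiable. Define the *loss* of an epoch $E$ by
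$$\mathrm{loss}(E)=N-|(\Omega\cdot E)\cap\Omega|.$$
For every $U\subseteq\Omega$, the points outside $U$ have at most $N-|U|$ images. Therefore
$$|(U\cdot E)\cap\Omega|\ge|U|-\mathrm{loss}(E). \tag{7}$$

**Lemma 7.** *An epoch ending in $\mathsf{merge}$ has loss at most $2rJM/\mu$. If its loss is positive, its length exceeds $\Lambda$.*

*Proof.* The body permutes $\Omega$, so we may index the runs by their final points, reached just before $\mathsf{merge}$. If no run is approved, the loss is zero. We may therefore assume that the body is a test word followed by audit letters.

*Step 1: the action on a cell.* Consider the $J$ runs that end in a given cell $C$. Their first five coordinates agree at the end, and evolve by permutations independent of $y$. So these coordinates agree throughout the body. In particular, the runs have the same shift, which we call $z(C)$.

Audit letters permute cells. So at each moment of the audit part, these runs lie in a common cell, and runs ending in different cells lie in different cells. It follows that each of (A1)–(A4) holds for all runs ending in $C$ or for none. We call $C$ approved if its runs are approved.

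If a run ending in $C$ has initial last coordinate $y_{\rm in}$ and final last coordinate $y$, then $y=y_{\rm in}(\,\cdot+z(C))$. Its stored value is therefore
$$v=y_{\rm in}(0)=y(z(C)).$$
Thus $\mathsf{merge}$ acts on $C$ as $G_{z(C)}$ if $C$ is approved, and as the identity otherwise.

Call $C$ *bad* if it is approved and $z(C)=0$. By Lemma 3, every cell that is not bad is mapped onto itself. Hence the loss is at most $J$ times the number of bad cells.

Assume from now on that a bad cell exists. By (A4), the body contains more than $\Lambda$ letters $t$. This proves the claim about the length.

*Step 2: bad cells use few values of $x$.* By Lemma 5, the blocks of the test word form a legal word $a$ of length $M$. Since $\varphi$ is unsatisfiable, $\Delta(a)\ne0$. Again by Lemma 5, every run ending in a bad cell starts with a value $x$ such that $\Delta(a)[x]=0$. By (1), there are fewer than $M/\ell$ such values.

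*Step 3: the audit.* By (A2), some maximal factor of the body over $\{\alpha,\beta,0,1,\#\}$ is a schedule $w_1f_1\#\cdots w_Kf_K\#$. Fix one such occurrence.

All runs undergo the same permutation of $x$. So at the start of this schedule, the runs ending in bad cells still use fewer than $M/\ell$ values of $x$. By (5), $M/\ell\le2rj$. These values are therefore covered by at most $2r$ of the sets $Y_i$.

Fix one such $Y_i$, and consider the bad cells whose runs have $x\in Y_i$ at the start of the schedule. These runs have $x\in X_0$ while $f_i\#$ is read. By (A3), the filter of each cell they occupy at that moment accepts $f_i$. By Step 1, distinct bad cells give distinct cells at that moment. Lemma 2 bounds their number by $M/\mu$.

There are thus at most $2rM/\mu$ bad cells, and the bound on the loss follows. ∎

**Lemma 8.** *If $\varphi$ is unsatisfiable, then $\mathrm{rt}(\mathcal A)\ge\lambda NT/M$.*

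*Proof.* We claim that every epoch $E$ satisfies
$$\mathrm{loss}(E)\le\frac{M}{\lambda T}\,|E|. \tag{8}$$

An epoch ending in some $\gamma_i$ permutes $\Omega$, so its loss is zero.

For an epoch ending in $\mathsf{drain}$, the loss is the number of drainable runs. They end at distinct points, whose filters all accept the same suffix of the body. By Lemma 2, there are fewer than $M/\lambda$ of them. If there is at least one, then (D2) gives $|E|>T$. So (8) holds.

For an epoch ending in $\mathsf{merge}$, Lemma 7 and (5) give
$$\frac{\mathrm{loss}(E)}{|E|}\le\frac{2rJM}{\mu\Lambda}=\frac{6rJ^2\lambda M}{\mu T}\le\frac{M}{\lambda T}.$$
This proves (8).

A reset word must send all of $\Omega$ to the sink. Split it into epochs and a final suffix without closing letters. The suffix sends no further token to the sink. By (7), the losses of the epochs sum to at least $N$. Now (8) gives the stated bound. ∎

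## 8. Proof of Theorem 1

Suppose that a polynomial-time algorithm approximates within $\rho(n)$. Given $\varphi$, construct $\mathcal A$ and convert it into a binary automaton $\mathcal B$ by Lemma 1. By Lemma 4, this takes time $2^{O(B)}$, and the number $n$ of states of $\mathcal B$ satisfies
$$2^B\le N\le n=O(r^2JN)=2^{O(B)}.$$
If $\mathcal B$ is not synchronizing, then $\varphi$ is unsatisfiable by Lemmas 1 and 6. Otherwise, run the approximation algorithm on $\mathcal B$.

If $\varphi$ is unsatisfiable, Lemmas 1 and 8 show that the output is at least $\lambda NT/M$.

Suppose $\varphi$ is satisfiable. By Lemmas 1 and 6, $\mathrm{rt}(\mathcal B)=O(rT)$. For large $M$ we have $M/r=B\le\log n\le M_0$, and hence $(\log\log n)^{1/10}\le r+1$. The output is therefore at most
$$\rho(n)\cdot O(rT)\le\frac{O(r^2JN)\,2^{r+1}}{M/r}\cdot O(rT)=O(r^42^rJ)\cdot\frac{NT}{M}.$$
By (4), $r^42^rJ\le r^{r+o(r)}=o(\lambda)$. So for large $M$ the output is less than $\lambda NT/M$.

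Comparing the output with $\lambda NT/M$ thus decides satisfiability. The total time is $2^{O(B)}=2^{O(M/r)}=2^{o(M_0)}$, contradicting ETH. ∎

The reduction is deterministic, so the randomized version of ETH excludes bounded-error randomized algorithms with the same factor.
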